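\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\type}[1]{\mathrm{#1}}
\newcommand{\fib}[1]{\mathsf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
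\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Log canonical del Pezzo surfaces]{Log canonical del Pezzo surfaces\\ with infinite automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all log canonical del Pezzo surfaces, of any index and any Picard rank, whose automorphism groups are infinite. We find the unipotent groups that occur as identity components, and complete the list of log terminal surfaces of index two. We also show that every rational del Pezzo surface of degree greater than $5$ has infinitely many automorphisms.
\end{abstract}

\maketitle

The ground field $\Bbbk$ is algebraically closed of characteristic zero, and all surfaces are normal and projective.

\section{Introduction}

A \emph{del Pezzo surface} is a surface $X$ such that $-K_X$ is $\QQ$-Cartier and ample. The group $\Aut(X)$ is then linear algebraic, so it is infinite exactly when it contains $\Gm$ or $\Ga$. Cheltsov and Prokhorov \cite{CP} found all del Pezzo surfaces with Du Val singularities for which this happens. Their list has $53$ entries, and only the following three do not admit a $\Gm$-action:

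\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
$K_X^2$&singularities&$\Aut^0(X)$\\
\hline\hline
$2$&$\type{A}_7$&$\Ga$\\ \hline
$3$&$\type{A}_5$&$\Ga$\\ \hline
$4$&$\type{A}_3$ (four lines)&$\Ga$\\ \hline
\end{tabular}
\end{center}

We solve the same problem for log canonical singularities. Such surfaces are unbounded, and the answer has the same form as the description of toric del Pezzo surfaces by convex polygons. It uses the \emph{diagrams} of Section~\ref{section:diagrams}. A diagram consists of convex piecewise linear functions, one for each special fiber of a map to $\PP^1$. At a \emph{black} corner $j/m$, such a function takes the value $1/m$. If all corners are black, convexity says that the vectors $(m,j)$ form a convex broken line, and the surface has a $\Gm$-action. For $\Ga$-actions one also needs \emph{white} corners. They carry \emph{twigs}, which are weighted blow ups with weights $(1,\ell)$, and \emph{branches}, which are further convex functions. It turns out that a branch never has to branch again, that at most two branches are needed, and that their positions are very restricted.

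\begin{maintheorem}
A log canonical del Pezzo surface $X$ has infinitely many automorphisms if and only if it belongs to one of the series $1^o$--$7^o$ of Big Table in Section~\ref{section:table}. Moreover:
\begin{enumerate}
\item if $X$ is rational, then $\Gm\subset\Aut(X)$ if and only if $X$ belongs to $1^o$;
\item if $X$ is rational and $X\not\cong\PP^2$, then $\Ga\subset\Aut(X)$ if and only if $X$ belongs to one of the series $2^o$--$6^o$;
\item if $X\not\cong\PP^2$ is log terminal and $\Ga\subset\Aut(X)$, then $X$ belongs to $2^o$, $3^o$ or $4^o$.
\end{enumerate}
\end{maintheorem}

For rational surfaces with a $\Gm$-action, the group $\Aut^0(X)$ is computed in \cite{HH}. For the other surfaces we read it off from the diagram in Section~\ref{section:groups}. Let $\LL_N$ be the group of maps $(t,x)\mapsto(t+c,\,x+P(t))$, where $c\in\Bbbk$ and $P$ is a polynomial of degree at most $N$. Thus $\LL_0=\Ga^2$, and $\LL_1$ is the Heisenberg group.

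\begin{corollary}\label{corollary:groups}
Let $X$ be a log canonical del Pezzo surface such that $\Aut(X)$ is infinite and does not contain $\Gm$. Then $\Aut^0(X)$ is isomorphic to $\Ga^{N+1}$ or $\LL_N$ for some $N\ge0$. Each of these groups occurs for a log terminal surface.
\end{corollary}

Log terminal del Pezzo surfaces of index $2$ were classified in \cite{AN,Nakayama}. Those with a $\Gm$-action form $112$ families \cite[Corollary~1.2]{HHS}. We find the remaining ones with infinite group.

\begin{corollary}\label{corollary:index2}
Let $X$ be a log terminal del Pezzo surface of index $2$ without a $\Gm$-action. Then $\Aut(X)$ is infinite if and only if $X$ lies in one of the $12$ families in the second table of Section~\ref{section:table}.
\end{corollary}

By \cite{CP}, a Du Val del Pezzo surface of degree at least $6$ has infinite automorphism group. Our method extends this to arbitrary singularities.

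\begin{theorem}\label{theorem:degree}
Let $X$ be a rational del Pezzo surface with $K_X^2>5$. Then $\Ga\subset\Aut(X)$, unless $X$ is the smooth sextic del Pezzo surface. In particular, $\Aut(X)$ is infinite, and it is reductive only for $\PP^2$, $\PP^1\times\PP^1$ and the smooth sextic.
\end{theorem}

The bound is sharp, since the smooth quintic del Pezzo surface has finite automorphism group.

Let us recall what was known. The Du Val case was settled independently by Martin and Stadlmayr \cite{MS}, who treat weak del Pezzo surfaces in every characteristic. Virin \cite{Virin} found the groups of components, and compactifications of two-dimensional groups had been studied in \cite{DL1,DL2}. For worse singularities, del Pezzo surfaces with a $\Gm$-action were described by S\"u\ss{} \cite{Suess} and by H\"attig, Hausen and Springer \cite{HHS}; see also the divisorial polytopes of \cite{IS}. Our series $1^o$ only restates this description. Mondal \cite{Mondal} classified the equivariant compactifications of $\Ga^2$ of Picard rank one, and determined the log canonical ones among them. The new part of Main Theorem is the treatment of arbitrary $\Ga$-actions, with no torus, no open orbit and no bound on the Picard rank.

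We encode the components of fibers by discs in the field of Puiseux series. This language is standard \cite{FJ,KW,OS}. The formulas in Section~\ref{section:discs} are a form of the potential theory on the valuative tree of Favre and Jonsson \cite{FJ}. Trees have also been used to describe affine surfaces with a $\Ga$-action \cite{Dubouloz}.

\begin{remark}
The series in Big Table overlap, and one surface can have several diagrams. We do not address the isomorphism problem.
\end{remark}

Section~\ref{section:discs} contains the intersection theory that we need. In Section~\ref{section:diagrams}, we construct the surfaces of Big Table, and in Section~\ref{section:proof} we show that there are no others. Corollary~\ref{corollary:groups}, Corollary~\ref{corollary:index2} and Theorem~\ref{theorem:degree} are proved in Sections~\ref{section:groups}, \ref{section:index2} and~\ref{section:degree}. The tables are in Section~\ref{section:table}.

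\subsection*{Notations}
\begin{itemize}
\item Group actions are effective, and $\Aut^0(X)$ is the identity component of $\Aut(X)$.
\item The index of $X$ is the least $i>0$ such that $iK_X$ is Cartier, and $\rho(X)$ is the Picard rank.
\item A height or a corner written as $j/m$ is in lowest terms, with $m>0$.
\item A \emph{corner} of a piecewise linear function is an interior point of its domain where the slope changes. The change is the \emph{jump}. All such functions have rational coefficients and finitely many corners.
\item $[k_1,\dots,k_n]$ is a chain of smooth rational curves with self-intersections $-k_i$. The singularity $\type{K}_1$ is $[4]$, and $\type{K}_n$ is the chain $[3,2,\dots,2,3]$ of length $n\ge2$.
\end{itemize}

\section{Discs and ruled surfaces}\label{section:discs}

Fix the field $\Bbbk(t,x)$, and regard $t$ as a coordinate on $\PP^1$. For $p\in\PP^1$, put $z=t-p$, or $z=1/t$ if $p=\infty$. For a Puiseux series $\varphi$ in $z$, put $\deg\varphi=-\ord_z\varphi$. The sets of Puiseux series
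$$
D(\varphi,s)=\{\psi\mid\deg(\psi-\varphi)\le s\},\qquad D^\circ(\varphi,s)=\{\psi\mid\deg(\psi-\varphi)<s\}
$$
are called a \emph{disc} and an \emph{open disc} over $p$ of \emph{height} $s\in\QQ$. Any two of them are nested or disjoint. We write $h(v)$ for the height of a disc $v$, and $v\vee w$ for the smallest disc containing $v$ and $w$. The absolute Galois group of $\Bbbk((z))$ acts on discs.

Write $v=D(\varphi,h)$, where all terms of $\varphi$ have degree greater than $h$. The number $n(v)$ of conjugates of $v$ is the common denominator of the exponents of $\varphi$. The \emph{multiplicity} $m=m(v)$ is the least common multiple of $n(v)$ and the denominator of $h$. Under the substitution
\begin{equation}\label{eq:chart}
z=\zeta^m,\qquad x=\varphi+\zeta^{-mh}y,
\end{equation}
the divisor $\zeta=0$ lies, without ramification, over a prime divisor $F_v$ of the field $\Bbbk(t,x)$, and $\ord_{F_v}z=m$. The map $v\mapsto F_v$ is a bijection between conjugacy classes of discs over $p$ and prime divisors of $\Bbbk(t,x)$ along which $z$ vanishes; see \cite[Chapter~4]{FJ} and \cite[\S2]{OS}.

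A \emph{system} $\Sigma$ is a choice, for every $p$, of a finite non-empty Galois invariant set $\Sigma_p$ of discs over $p$, called \emph{vertices}. We call the fiber over $p$ \emph{trivial} if $\Sigma_p=\{D(0,0)\}$, and we require almost all fibers to be trivial. There is a unique surface $Y=Y_\Sigma$ with function field $\Bbbk(t,x)$ such that $t\colon Y\to\PP^1$ is a morphism whose fiber components are the $F_v$ with $v$ a vertex (cf.~\cite[\S3.1]{KW}). To get it, extract these divisors by blowing up $\PP^1\times\PP^1$, and contract the other fiber components. The singularities of $Y$ are rational, so $Y$ is $\QQ$-factorial.

Let $F$ be a fiber, and let $S$ be the section $x=\infty$. In sums of divisors, we take one vertex from each conjugacy class. In sums of numbers, we take all vertices. Computing $dx\wedge dt$ by \eqref{eq:chart}, we get
\begin{equation}\label{eq:K}
-K_Y\sim2S+2F+\sum_w m(w)\Big(\frac1{m(w)}-1+h(w)\Big)F_w.
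\end{equation}

The \emph{masses} of a $\QQ$-divisor $H$ on $Y$ are the numbers $\mu(v)=\frac{m(v)}{n(v)}H\cdot F_v$. Their sum over $\Sigma_p$ is $H\cdot F$. For a Galois invariant function $\mu\colon\Sigma_p\to\QQ$ and any disc $w$ over $p$, put
$$
U_\mu(w)=\sum_{v\in\Sigma_p}\mu(v)\,h(v\vee w).
$$

\begin{lemma}\label{lemma:masses}
Let $H\equiv\beta S+cF+\sum m(w)\eta(w)F_w$. A Galois invariant function $\mu$ on $\Sigma_p$ with sum $\beta$ gives the masses of $H$ if and only if $\eta-U_\mu$ is constant on $\Sigma_p$. If $c_p$ denotes this constant, then $H\cdot S=c+\sum_pc_p$.
\end{lemma}

\begin{proof}
We claim that $G_\mu=\beta S+\sum_{w\in\Sigma_p} m(w)U_\mu(w)F_w$ has masses $\mu$ over $p$. By linearity, we may assume that $\mu$ is the indicator function of the conjugacy class of $v=D(\varphi,h)$. Put $m=m(v)$ and $n=n(v)$. For general $\lambda\in\Bbbk$, the series $\varphi+\lambda z^{-h}$ has $m$ conjugates, and each conjugate of $v$ contains $m/n$ of them. Its minimal polynomial $P\in\Bbbk(t)[x]$ therefore has order $-\frac mn m(w)U_\mu(w)$ along $F_w$. So, near the fiber, the horizontal curve $C$ given by $P=0$ is linearly equivalent to $\frac mnG_\mu$. By \eqref{eq:chart}, this curve meets the fiber only at a general point of $F_v$. Since $C\cdot F=m$, we have $C\cdot F_v=1$, and the claim follows. It implies the first assertion, because a divisor supported on a fiber has zero masses if and only if it is a multiple of the fiber.

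Adding vertices and pulling $H$ back changes neither $c_p$ nor $H\cdot S$. Add a vertex $D(0,k_p)$ with a large integer $k_p$ over each of the finitely many $p$ where the fiber is non-trivial or $\eta\neq0$. Near $S$, the new surface is a $\PP^1$-bundle with $S^2=-\sum k_p$. The new component has coefficient $c_p+\beta k_p$. This gives the formula for $H\cdot S$.
\end{proof}

\begin{corollary}\label{corollary:A}
Let $a\in\QQ$, let $H=-K_Y-(1-a)S$, and let $\mu$ be the masses of $H$. For a disc $w$, let $e(w)$ be the log discrepancy of $F_w$ with respect to $(Y,(1-a)S)$, and put $A(w)=e(w)/m(w)$. Then there are numbers $\delta_p$ such that $H\cdot S=2-\sum\delta_p$ and
\begin{equation}\label{eq:A}
A(w)=1-\delta_p-h(w)+U_\mu(w)
\end{equation}
for every disc $w$ over $p$. The invariant function $\mu$ and the number $\delta_p$ are determined by two conditions: the sum of $\mu$ over $\Sigma_p$ is $1+a$, and the right-hand side of \eqref{eq:A} is $1/m(v)$ at every vertex $v$.
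\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:masses} to $H$, using \eqref{eq:K}, and put $\delta_p=-c_p$. This gives everything except \eqref{eq:A} for a disc $w$ that is not a vertex. In that case, add $w$ and its conjugates to $\Sigma_p$. The pull back of $H$ has mass $0$ at $w$, and $\eta(w)=A(w)-1+h(w)$ by \eqref{eq:K}.
\end{proof}

For a disc or an open disc $V$, let $M(V)$ be the total mass of the vertices contained in $V$. By \eqref{eq:A}, the function $s\mapsto A(D(\varphi,s))$ is piecewise linear and equals $as+1-\delta_p$ for $s\gg0$. Its left and right slopes at $s$ are
\begin{equation}\label{eq:slopes}
M\big(D^\circ(\varphi,s)\big)-1\quad\text{and}\quad M\big(D(\varphi,s)\big)-1.
\end{equation}
In particular, it is convex if the masses are positive. Every exceptional divisor over $Y$ is some $F_w$. Hence $(Y,(1-a)S)$ is log canonical if and only if $a\ge0$ and $A\ge0$, and it is Kawamata log terminal if and only if $a>0$ and $A>0$.

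\begin{lemma}\label{lemma:resolution}
Let $\widetilde Y$ be the minimal resolution of $Y$, and let $F_{w_p}$ be the component over $p$ that meets $S$ on $\widetilde Y$. Then $m(w_p)=1$, the disc $w_p$ contains all vertices over $p$, and $S^2=-\sum h(w_p)$ on~$\widetilde Y$.
\end{lemma}

\begin{proof}
A component meeting a section has multiplicity one, so all other components can be contracted. We get a $\PP^1$-bundle, and the contracted curves go to points outside $S$. Thus the coordinate $y$ attached to $w_p$ by \eqref{eq:chart} is regular along every $F_v$ with $v\in\Sigma_p$, which means that $v\subset w_p$. The number $S^2$ can be computed on the bundle.
\end{proof}

Let $G$ be $\Ga$ or $\Gm$, acting on $\Bbbk(t,x)$ by $x\mapsto x+\lambda$ or $x\mapsto\lambda x$. Then $\Ga$ acts on $Y_\Sigma$ if and only if all vertices have non-negative height. In this case, the only invariant horizontal curve is $S$, and we put $\Delta=(1-a)S$. The group $\Gm$ acts if and only if all vertices contain $0$. In this case, $Y$ is toric near each fiber, and the invariant horizontal curves are the disjoint sections $S$ and $S'=\{x=0\}$. We then put $\Delta=(1-a)S+(1-a')S'$. The coefficients of $\Delta$ are rational and may be negative.

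\begin{lemma}\label{lemma:criterion}
The rational log canonical del Pezzo surfaces with a $G$-action are exactly the surfaces $X$ obtained as follows. Take $Y$ and $\Delta$ as above such that $(Y,\Delta)$ is log canonical, the masses of $H=-K_Y-\Delta$ are positive, and each invariant section $T$ satisfies one of the conditions
\begin{enumerate}
\item $H\cdot T=0$ and $T^2<0$;
\item $H\cdot T>0$, and $T$ has coefficient $0$ in $\Delta$.
\end{enumerate}
Then contract the sections of the first kind. The divisor $H$ is the pull back of $-K_X$.
\end{lemma}

\begin{proof}
Let $G$ act on $X$. By the theorems of Rosenlicht and L\"uroth, $\Bbbk(X)=\Bbbk(t,x)$ with the action described above. Let $Y$ be the normalized graph of $t\colon X\dashrightarrow\PP^1$. The curves contracted by $Y\to X$ are horizontal and invariant. Define $\Delta$ by pulling back $K_X$. Then all the conditions hold.

Conversely, let $T$ be of the first kind. On a log resolution of $Y$, its preimage is a negative definite tree of smooth rational curves whose numerical discrepancies are at least $-1$. The only non-rational numerically log canonical singularities are simple elliptic points and cusps \cite[\S3.3]{Kollar}. So this tree contracts to a rational singularity of a projective surface \cite{Artin}. Thus $X$ exists and is log canonical, and $H$ is the pull back of $-K_X$. By the Borel fixed point theorem, every curve on $Y$ is numerically equivalent to an invariant effective cycle. Hence the cone of curves of $X$ is generated by finitely many classes of fiber components and invariant sections. So $-K_X$ is ample by Kleiman's criterion.
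\end{proof}

\section{Diagrams}\label{section:diagrams}

We begin with torus actions, for which the answer is known \cite{Suess,HHS}.

\begin{definition}\label{definition:mult}
A \emph{multiplicative diagram} consists of rational numbers $a,a'\ge0$, not both zero, and convex piecewise linear functions $f_p\colon\RR\to\RR$ for $p\in\PP^1$, such that:
\begin{itemize}
\item $f_p(s)=as+1-\delta_p$ for $s\gg0$, and $f_p(s)=-a's+1-\delta'_p$ for $s\ll0$;
\item $f_p(j/m)=1/m$ at every corner $j/m$, and $0$ is the only corner for almost all $p$;
\item either $\sum\delta_p=2$ and $\sum\tau_p>0$, or $a=1$ and $\sum\delta_p<2$;
\item either $\sum\delta'_p=2$ and $\sum\tau'_p<0$, or $a'=1$ and $\sum\delta'_p<2$.
\end{itemize}
Here $\tau_p$ and $\tau_p'$ are the largest and the smallest corners of $f_p$. Let $\Sigma_p$ consist of the discs $D(0,s)$, where $s$ is a corner of $f_p$. The \emph{surface of the diagram} is obtained from $Y_\Sigma$ by contracting $S$ if $\sum\delta_p=2$, and contracting $S'$ if $\sum\delta'_p=2$.
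\end{definition}

\begin{proposition}\label{proposition:Gm}
The surfaces of multiplicative diagrams are exactly the rational log canonical del Pezzo surfaces with a $\Gm$-action. Such a surface is log terminal if and only if $a,a'>0$.
\end{proposition}

\begin{proof}
We translate the conditions of Lemma~\ref{lemma:criterion}. We have $S'\sim S+\sum m(w)h(w)F_w$. So $S^2=-\sum\tau_p$, and \eqref{eq:K} gives
$$
H\equiv(a+a')S+2F+\sum m(w)\Big(\frac1{m(w)}-1+a'h(w)\Big)F_w.
$$
Let $f_p$ interpolate linearly between the values $1/m(v)$ at the heights of the vertices, with extreme slopes $-a'$ and $a$. By Lemma~\ref{lemma:masses}, we have $f_p(s)=1+c_p-a's+\sum\mu(v)\max(h(v),s)$. Thus the masses are the jumps of $f_p$, and $H\cdot S=2-\sum\delta_p$. Replacing $x$ by $1/x$, we get the formulas for $S'$. Finally, the locally toric pair $(Y,\Delta)$ is log canonical if and only if $a,a'\ge0$, and it is Kawamata log terminal if and only if $a,a'>0$.
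\end{proof}

Now we turn to $\Ga$. A \emph{stem} over $p$ is a triple $(\varphi,n,I)$ of one of two kinds. The \emph{trunk} is $(0,1,\RR)$. A \emph{branch} at a rational number $s_0>0$ has $I=(-\infty,s_0]$, the number $n$ is the denominator of $s_0$, and $\varphi$ is a polynomial in $z^{-1/n}$ with $\deg\varphi=s_0$. For rational $s\in I$, the multiplicity $m(s)$ of $D(\varphi,s)$ is the least common multiple of $n$ and the denominator of $s$.

\begin{definition}\label{definition:comb}
A \emph{comb} on a stem $(\varphi,n,I)$ is a convex piecewise linear function $f\colon I\to\RR_{\ge0}$ that has slope $-1$ on $(-\infty,0)$ and has at least one corner. Each corner $s$ is black or white. With $m=m(s)$, we require the following.
\begin{itemize}
\item At a \emph{black} corner, $f(s)=1/m$. Its vertex is $D(\varphi,s)$.
\item A \emph{white} corner is positive. It carries finitely many twigs and, if the stem is the trunk, finitely many branches.
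\begin{itemize}
\item A \emph{twig} is a pair $(c,\ell)\in\Bbbk^*\times\ZZ_{>0}$. Twigs are allowed only if $f(s)>0$. The \emph{weight} of the twig is $\ell mf(s)$, and its vertex is $D\big(\varphi+cz^{-s},\,s-\frac1{\ell m}\big)$.
\item A branch $cz^{-s}+\cdots$ at $s$ comes with its own comb $g$ such that $g(s)=f(s)$. Its \emph{weight} is $1+g'(s)$.
\end{itemize}
The numbers $c^{m/n}$ of the twigs and branches at $s$ are pairwise distinct. The jump of $f$ at $s$ is $m/n$ times the sum of their weights.
\end{itemize}
\end{definition}

\begin{definition}\label{definition:add}
An \emph{additive diagram} consists of a rational number $a\in[0,1]$ and a comb $f_p$ on the trunk over each $p\in\PP^1$, such that:
\begin{itemize}
\item $f_p(s)=as+1-\delta_p$ for $s\gg0$;
\item the smallest corner of $f_p$ is not a white integer, and $0$ is the only corner for almost all $p$;
\item either $\sum\delta_p=2$, or $a=1$ and $\sum\delta_p<2$.
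\end{itemize}
Let $\Sigma_p$ consist of the conjugates of the vertices of all black corners and twigs over $p$, including those on branches. The \emph{surface of the diagram} is $Y_\Sigma$ if $\sum\delta_p<2$. Otherwise it is obtained from $Y_\Sigma$ by contracting $S$.
\end{definition}

\begin{proposition}\label{proposition:Ga}
The surface of an additive diagram is a log canonical del Pezzo surface with a $\Ga$-action. It is log terminal if and only if $a>0$ and all $f_p$ are positive.
\end{proposition}

\begin{proof}
All vertices have non-negative height, so $\Ga$ acts on $Y_\Sigma$. Let $\mu$ be the invariant function that assigns to the vertex of a black corner its jump, and to the vertex of a twig its weight. Then $\mu>0$. Let $A'$ be the right-hand side of \eqref{eq:A}.

The open disc $D^\circ(\varphi+cz^{-s},s)$ has $m/n$ conjugates inside $D(\varphi,s)$. So, by \eqref{eq:slopes}, the function $A'$ has the same slopes as the comb on every branch, and then on the trunk. Hence the total mass is $1+a$. Comparing the values for $s\gg0$, we see that $A'$ coincides with the combs. The vertex of a twig has multiplicity $\ell m$, and the value of $A'$ there is
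$$
f(s)+\frac{1-\ell mf(s)}{\ell m}=\frac1{\ell m}.
$$
By Corollary~\ref{corollary:A}, the function $\mu$ gives the masses of $H$, and $A'=A$. The function $A$ is linear between a twig and its corner. It increases when we pass to smaller discs away from the stems and twigs. Thus $A\ge0$, and $A>0$ if and only if all $f_p$ are positive.

By Lemma~\ref{lemma:criterion}, it remains to show that $S^2<0$ when $\sum\delta_p=2$. Let $\nu\ge0$ be the masses of $S$. By Lemma~\ref{lemma:masses}, we have $S^2=-\sum_pU_\nu(w_p)$ for any choice of vertices $w_p$. All $U_\nu(w_p)$ are non-negative. If $\delta_p\ne0$, then $\Sigma_p$ has at least two vertices or a single vertex of positive height, so that $U_\nu(w_p)>0$.
\end{proof}

\begin{example}
Take $a=1$ and two non-trivial fibers, each equal to $\{D(0,0),D(z^{-1},0)\}$ or to $\{D(\pm z^{-1/2},0)\}$. Each has one twig and $\delta_p=1$. We get the three Du Val surfaces of the introduction. The following vertices and their conjugates give examples in the other additive series.
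\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|}
\hline
$3^o$&$a=1/2$&$D(z^{-5/2},3/2)$ over one point\\ \hline
$4^o$&$a=8/13$&$D(z^{-5/3},1)$ over one point\\ \hline
$5^o$&$a=0$&$D(z^{-3/2},1/2)$ over each of two points\\ \hline
$6^o$&$a=1/2$&$D(0,0)$, $D(z^{-2},0)$, $D(\lambda z^{-2},0)$ over one point, $\lambda\ne0,1$\\ \hline
\end{tabular}
\end{center}
\end{example}

\section{The proof of Main Theorem}\label{section:proof}

We first dispose of non-rational surfaces. The following fact is well known.

\begin{lemma}\label{lemma:cone}
The non-rational log canonical del Pezzo surfaces are the projective cones over polarized elliptic curves. They admit $\Gm$-actions.
\end{lemma}

\begin{proof}
The cones have the stated properties. Let $X$ be a non-rational log canonical del Pezzo surface, and let $Z$ be its minimal resolution. Write the pull back of $-K_X$ as $L=-K_Z-\Delta$ with $\Delta\ge0$. The surface $Z$ is ruled over a curve of positive genus, while $H^1(X,\mathcal O_X)=0$ by Kodaira vanishing for log canonical varieties \cite{Fujino}. So $X$ has a non-rational singular point. It is not a cusp, since all rational curves of $Z$ lie in fibers. So its exceptional divisor is an elliptic curve $S$ with coefficient $1$ in $\Delta$. Since $L\cdot F>0$, the curve $S$ is a section. A component $C$ of a singular fiber that meets $S$ would be non-exceptional with $L\cdot C\le0$. Thus $Z$ is a $\PP^1$-bundle over an elliptic curve with a negative section. Such a bundle splits, so $X$ is a cone.
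\end{proof}

In the rest of this section, $X\not\cong\PP^2$ is a rational log canonical del Pezzo surface with $\Ga\subset\Aut(X)$. Among all subgroups $\Ga$, \emph{we choose one for which the anticanonical degree $b$ of the closure of a general orbit is minimal}. This is possible because a multiple of $K_X$ is Cartier. Take $Y=Y_\Sigma$ and $a\ge0$ from Lemma~\ref{lemma:criterion}, and use the notation of Corollary~\ref{corollary:A}. All heights of vertices are non-negative, all masses are positive, $A\ge0$ and $\sum\delta_p\le2$. The total mass over each point is $b=1+a$.

\begin{remark}\label{remark:translations}
Suppose that the fibers over all $p\ne\infty$ are trivial, and that every vertex over $\infty$ has the form $D(\psi,h)$ with $\deg\psi\le1$. A translation $(t,x)\mapsto(t+c_1,x+c_2)$ changes $\psi$ by a series of degree at most $0\le h$. So the group $\Ga^2$ of translations acts on $Y$ and on $X$.
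\end{remark}

\begin{lemma}
One has $a\le1$.
\end{lemma}

\begin{proof}
We may assume that $S$ is contracted. If $S^2\le-2$ on $\widetilde Y$, then $\widetilde Y$ is the minimal resolution of $X$, so that $a\le1$. Suppose that $S^2=-1$. In Lemma~\ref{lemma:resolution}, one disc $w_p$ has height $1$ and the others have height $0$. Changing $t$ and subtracting a function of $t$ from $x$, we may assume that $w_\infty=D(0,1)$ and that the other fibers are trivial. By Remark~\ref{remark:translations}, the group $\Ga^2$ acts on $X$. The minimal resolution of $X$ has a $\PP^1$-fibration, which is preserved by $\Ga^2$. Some subgroup $\Ga$ acts trivially on its base. The image in $X$ of a general fiber has anticanonical degree at most $2$, so $b\le2$.
\end{proof}

Next we choose the stems. Over each $p$, construct a polynomial $\varphi$ in $z^{-1}$ term by term, in the order of decreasing degree. The rule is that, for every integer $s>0$, the open disc $D^\circ(\varphi,s)$ has the largest mass among the open discs of height $s$ in $D(\varphi,s)$. Subtracting from $x$ a function of $t$ with these polar parts, we may assume that $\varphi=0$ for all $p$. This gives the trunks. Now let $V_0=D^\circ(cz^{-s_0},s_0)$, where $c\ne0$, and $s_0>0$ has denominator $n$. The same rule, applied to $s\in\frac1n\ZZ$ with $0<s<s_0$, gives a branch $\varphi=cz^{-s_0}+\cdots$. We call it the \emph{heavy branch} of $V_0$.

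Let $(\varphi,n,I)$ be a trunk or a heavy branch, and let $s$ be interior to $I$. A \emph{side} at $s$ is an open disc $V=D^\circ(\varphi+cz^{-s},s)$ with $c\ne0$ and $M(V)>0$. Then $s>0$, and $V$ has $m(s)$ conjugates. Every side has a \emph{partner}: another open disc $V^*\subset D(\varphi,s)$ of height $s$ such that $M(V^*)\ge M(V)$. Namely, we take $V^*=D^\circ(\varphi,s)$ if $s\in\frac1n\ZZ$, and we take a conjugate of $V$ otherwise. Therefore
\begin{equation}\label{eq:half}
M(V)\le\tfrac12M\big(D(\varphi,s)\big)\le\tfrac b2\le1.
\end{equation}

\begin{lemma}\label{lemma:side}
Let $w$ be a disc of height $s$, and put $m=m(w)$ and $e=e(w)$. Let $V\subset w$ be an open disc of height $s$ that has $m$ conjugates and satisfies $0<M(V)\le1$. For a vertex $v\subset V$, write $m(v)=\ell m$ and $h(v)=s-q/m(v)$, where $\ell$ and $q$ are positive integers.
\begin{enumerate}
\item If $q=1$ for all vertices in $V$, then $V$ contains exactly one vertex, and $M(V)=\ell e$.
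\item Otherwise $M(V)\ge(1+e)/2$.
\item One has $e\le1$. If $e=1$, then $M(V)=1$, there is exactly one vertex in $V$, and it has $\ell=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\ell$ is an integer because $m$ divides $n(v)$. Integrating the slopes \eqref{eq:slopes} from $v$ to $w$ and multiplying by $m(v)$, we get
$$
1\ge\ell e+q\big(1-M(V)\big),
$$
with equality if and only if $M(v)=M(V)$. This implies (ii) and (iii).

If $q=1$, the series defining $v$ has no terms of degree strictly between $h(v)$ and $s$. So in case (i) the vertices in $V$ are nested. They satisfy $A(v)=s-h(v)$. If there were two of them, the average slope of $A$ between them would be $-1$, contrary to \eqref{eq:slopes}. So there is only one, and the inequality above is an equality.
\end{proof}

We call a side \emph{short} in case (i), and \emph{long} in case (ii). The vertex in a short side has the form prescribed for a twig, and $M(V)$ is the weight of this twig. We call $e$ the \emph{discrepancy number} of the side.

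\begin{lemma}\label{lemma:delta}
\begin{enumerate}
\item A trivial fiber has $\delta_p=0$, and a non-trivial fiber has $\delta_p\ge a$.
\item Let $V$ be a long side of the trunk over $p$ at $s$. Then
$$
\delta_p\ge1+\sum_{u\not\subset V\cup V^*}\mu(u)\,h\big(u\vee D(0,s)\big),
$$
where $u$ runs over vertices. The inequality is strict if $M(V^*)>1/2$. In particular, $\delta_p\ge1$, and $\delta_p>1$ if $a>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a vertex $v$ of height $h$ and multiplicity $m$, formula \eqref{eq:A} reads
$$
\delta_p=1-\frac1m-h+U_\mu(v).
$$
Let $v\neq D(0,0)$. If $v$ is on the trunk, then $U_\mu(v)-h\ge ah\ge a/m$. If $v$ lies in a side $V$ of the trunk at $s$, then $U_\mu(v)-h\ge(b-M(V))(s-h)\ge b/(2m)\ge a/m$. Since $a\le1$, this proves (i).

For (ii), take $v\subset V$ with $q\ge2$. The vertices in $V\cup V^*$ contribute to $U_\mu(v)$ at least
$$
M(V)h+M(V^*)s\ge\frac{h+s}2\ge h+\frac1m.
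$$
The remaining vertices contribute the stated sum. If $\delta_p=1$, then $b=M(V)+M(V^*)=1$.
\end{proof}

The next two lemmas deal with the case $a=1$.

\begin{lemma}\label{lemma:DuVal}
Suppose that the trunk over $p$ has a side $V$ at $s$ with discrepancy number $1$. Then $a=1$, $2s\in\ZZ$, every side of this trunk is conjugate to $V$, and $\delta_p=1-1/m(s)+s$. Moreover, $e(w)\ge1$ for all discs $w$ over $p$.
\end{lemma}

\begin{proof}
We have $M(V)=1$ by Lemma~\ref{lemma:side}(iii). So $b=2$, $m(s)\le2$, and all vertices lie in $V\cup V^*$. This gives the value of $\delta_p$. The slope of $A$ just below $D(0,s)$ is zero in both $V$ and $V^*$. By convexity, $A\ge1/m(s)$ everywhere.

If $m(s)=1$, then $e\ge1$ everywhere. Another side would lie in $V^*$ and have mass at most $1/2$, contrary to Lemma~\ref{lemma:side}(iii). If $m(s)=2$, then $V^*$ is conjugate to $V$, and it remains to consider a disc $w$ of multiplicity one. The smallest trunk disc containing $w$ has an integral height $k$. Then $A(w)\ge A(D(0,k))=\frac12+|k-s|\ge1$.
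\end{proof}

\begin{lemma}\label{lemma:a=1}
Suppose that $a=1$, that $\delta_p>1$, and that all sides of the trunk over $p$ have discrepancy number less than $1$. Then all these sides are short and have height $1$.
\end{lemma}

\begin{proof}
The other fibers are trivial by Lemma~\ref{lemma:delta}(i), and we may assume that $p=\infty$. By convexity, $A(D(0,s))\ge s+1-\delta_p\ge s-1$. So $e(D(0,j/m))\ge j-m$, and there are no sides of height greater than $1$. Hence Remark~\ref{remark:translations} applies.

For $c\in\Bbbk$, put $u_c=D(ct,0)$. The orbits of $\partial_t+c\partial_x$ are the lines $x=ct+c'$. The closure $\Gamma$ of such a line is linearly equivalent to $S+\sum_{w\in\Sigma_\infty} m(w)h(w\vee u_c)F_w$. Therefore
$$
H\cdot\Gamma=2-\delta_p+U_\mu(u_c)=1+A(u_c).
$$
The minimality of $b=2$ gives $A(u_c)\ge1$. All slopes are at least $-1$, so
\begin{equation}\label{eq:lines}
e\big(D(ct,j/m)\big)\ge m-j\ge1\qquad\text{for }0\le j/m<1.
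\end{equation}
Taking $c=0$, we see that there are no sides of height less than $1$.

Let $V=D^\circ(ct,1)$ be a side, let $v\subset V$ be a vertex, and write $v\vee u_c=D(ct,j/m)$. Suppose that this disc is not $v$. Then $0<j/m<1$, and $v$ lies in an open disc of height $j/m$ that has $m\ge2$ conjugates in $V$. This open disc has mass at most $1/2$, which contradicts \eqref{eq:lines} and Lemma~\ref{lemma:side}(iii). So $v=D(ct,j/m)$. Since $e(v)=1$, we get $q=m-j=1$ from \eqref{eq:lines}.
\end{proof}

\begin{proposition}\label{proposition:main}
The surface $X$ belongs to one of the series $2^o$--$6^o$. If it is log terminal, then it belongs to $2^o$, $3^o$ or $4^o$.
\end{proposition}

\begin{proof}
Choose a heavy branch for each conjugacy class of long sides of the trunks. We first show that these branches have no long sides.

If $a<1$, then a side of a branch has mass at most $b/4<1/2$ by \eqref{eq:half}, so it is short. Suppose that $a=1$, and that the trunk over $p$ has a long side $V$ at $s$. By Lemma~\ref{lemma:delta}, we have $\delta_p>1$, and the other fibers are trivial. By Lemmas~\ref{lemma:a=1} and~\ref{lemma:DuVal}, the side $V$ is unique up to conjugacy and has discrepancy number $1$. The inequality $1<\delta_p\le2$ gives $s\in\{3/2,2\}$. By Lemma~\ref{lemma:side}(iii), the side $V$ contains a single vertex, and it has $\ell=1$. So this vertex lies on the heavy branch, which has no sides at all.

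Now restrict $A$ to the trunks and the chosen branches. By \eqref{eq:slopes}, a corner occurs at $s$ when $D(\varphi,s)$ is a vertex or when there are sides at $s$. These cases exclude each other. Indeed, a side at a vertex would have mass $1$ by Lemma~\ref{lemma:side}(iii), and together with its partner it would leave no mass for the vertex. Color the corner black in the first case and white in the second. Short sides are twigs, and long sides are branches. By \eqref{eq:slopes} and Lemma~\ref{lemma:side}(i), we get combs. The smallest corner on a trunk is not a white integer, because partners have positive mass. Thus $X$ is the surface of an additive diagram.

It remains to count the branches. If $a=1$, we have already seen that the diagram is in $2^o$ or $3^o$. Let $a<1$. Then $b<2$, so over each point there are at most three disjoint open discs of mass at least $1/2$. Suppose that the trunk over $p$ has long sides, and let $V$ be one of the least height $s$. The denominator $n$ of $s$ is at most $3$.

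Suppose that $n=3$. Then $a\ge1/2$, and all long sides over $p$ are conjugate to $V$. By Lemma~\ref{lemma:delta}(ii), the third conjugate gives $\delta_p\ge1+s/2$. So $s\le2$, and there are no long sides over other points. The diagram is in $4^o$.

Suppose that $n\le2$, and that there is a long side $V'$ over $p$ at $s'\ge s$ not conjugate to $V$. Its conjugates are disjoint from $V\cup V^*$. So $s'$ is an integer, $a\ge1/2$, and there are no further conjugacy classes of long sides over $p$. Lemma~\ref{lemma:delta}(ii) gives $\delta_p\ge1+s'/2$. So $s'\in\{1,2\}$, and there are no long sides over other points. The diagram is in $6^o$.

In the remaining case, each fiber has at most one branch, and it is at a point of $\frac12\ZZ$. By Lemma~\ref{lemma:delta}(ii), at most two fibers have a branch, and two are possible only if $a=0$. The diagram is in $2^o$, $3^o$ or $5^o$.

Finally, let $X$ be log terminal. Then $a>0$, so we only have to exclude the case that led to $6^o$. In that case $V$, $V^*$ and $V'$ have mass greater than $1/2$ by Lemma~\ref{lemma:side}(ii). So $a>1/2$ and $\delta_p>1+s'/2$, which gives $s'=1$. The other fibers are trivial by Lemma~\ref{lemma:delta}(i). Since $a<1$, we get $\delta_p=2$.

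We have $M(D(0,1))>3/2$, so $e(D(0,j/m))>(j-m)/2$ for $j>m$. A side at such a height would have mass greater than $1/2$ by Lemma~\ref{lemma:side}, which is impossible as $b<2$. Hence the largest corner $\tau$ of $f_p$ is either $1$ or a black corner $1+1/m$. Then $\delta_p=1-f_p(\tau)+a\tau$ is either at most $1+a$, or equal to $1-\frac1m+a\big(1+\frac1m\big)$. Both numbers are less than $2$, a contradiction.
\end{proof}

Main Theorem follows from Lemma~\ref{lemma:cone} and Propositions~\ref{proposition:Gm}, \ref{proposition:Ga} and~\ref{proposition:main}. Note that $\PP^2$ belongs to $1^o$, and that elliptic cones are not log terminal.

\section{Automorphism groups}\label{section:groups}

Let $X$ be the surface of an additive diagram from Big Table. If there are no white corners, then $\Gm$ acts on $X$ by $x\mapsto\lambda x$. So we assume in this section that there is a white corner. Let $r\ge1$ be the number of non-smooth fibers of $Y\to\PP^1$, and put
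\begin{equation}\label{eq:N}
N=\sum_p\Big\lfloor\min_{v\in\Sigma_p}h(v)\Big\rfloor.
\end{equation}
A smooth fiber has a single vertex $D(0,k)$ with $k\in\ZZ_{\ge0}$. Multiplying $x$ by a function of $t$, we can make these fibers trivial and raise the heights in one non-smooth fiber instead. This preserves $N$, and it takes trunks to trunks and twigs to twigs. We assume that this has been done.

\begin{proposition}\label{proposition:Lie}
The Lie algebra of $\Aut(X)$ consists of the vector fields
$$
\theta=\xi(t)\partial_t+\big(\beta x+\gamma(t)\big)\partial_x
$$
such that $\xi\partial_t$ is regular on $\PP^1$ and vanishes under the non-smooth fibers, $\beta\in\Bbbk$, and $\gamma\in\Bbbk(t)$ satisfies
\begin{equation}\label{eq:Lie}
\deg\big(\beta\varphi+\gamma-\xi\,d\varphi/dt\big)\le h
\end{equation}
for every vertex $D(\varphi,h)$, written as in \eqref{eq:chart}.
\end{proposition}

\begin{proof}
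Let $s$ be a white corner of $f_p$. There are two disjoint vertices whose join is $D(0,s)$: two conjugate ones if $s\notin\ZZ$, and one coming from $s$ and one from a smaller corner if $s\in\ZZ$. So the disc $w_p$ of Lemma~\ref{lemma:resolution} contains $D(0,s)$, and $S^2<0$ on $\widetilde Y$.

We claim that $\widetilde Y$ is the minimal resolution of $X$. Otherwise $S$ is contracted and $S^2=-1$. Then $w_p=D(0,1)$, the other fibers are trivial, and $2=\delta_p=1-f_p(1)+a$. So $a=1$ and $f_p(1)=0$. Hence $1$ is a corner carrying a branch, which Big Table does not allow for $a=1$.

Thus $\Aut^0(X)=\Aut^0(\widetilde Y)=\Aut^0(Y)$. This group preserves the fibration, the section $S$ and every non-smooth fiber. So its vector fields have the stated form with $\beta,\gamma\in\Bbbk(t)$. Since $Y$ is normal, such a field is regular if and only if it is regular along every $F_v$. In the coordinates \eqref{eq:chart}, the function $\theta(\zeta)$ is regular, and
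$$
\theta(y)=\zeta^{mh}\big(\beta\varphi+\gamma-\xi\,d\varphi/dt\big)+\big(\beta+h\,\theta(z)/z\big)y.
$$
Hence regularity means that \eqref{eq:Lie} holds and $\beta$ has no poles.
\end{proof}

\begin{corollary}\label{corollary:Aut}
\begin{enumerate}
\item If $r\ge3$, or if the trunks have at least two white corners in total, then $X$ has no $\Gm$-action. For a diagram without branches, the converse also holds.
\item Suppose that $X$ has no $\Gm$-action. If $r\ge2$, then $\Aut^0(X)\cong\Ga^{N+1}$. If $r=1$, put the non-smooth fiber over $\infty$. Then $\Aut^0(X)\cong\LL_N$ if some polynomial $\gamma$ satisfies $\deg(\gamma-d\varphi/dt)\le h$ for all $D(\varphi,h)\in\Sigma_\infty$, and $\Aut^0(X)\cong\Ga^{N+1}$ otherwise. If there are no branches, one can take $\gamma=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $s$ be a white corner of $f_p$, and write $\theta(z)=\alpha_pz+\cdots$. Subtract the conditions \eqref{eq:Lie} for two disjoint vertices with join $D(0,s)$. The terms of degree $s$ give $\beta+s\alpha_p=0$. In particular, the fields with $\xi=0$ are the fields $\gamma\partial_x$, where $\gamma$ is a section of the divisor of degree $N$ in \eqref{eq:N}. They generate $\Ga^{N+1}$. So $X$ has no $\Gm$-action if and only if the image of $\Aut^0(X)$ in $\PGL_2(\Bbbk)$ is unipotent.

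If $r\ge3$, this image is trivial. Two white corners over $p$ force $\alpha_p=0$. White corners over two points $p$ and $p'$ force the same, because $\alpha_{p'}=-\alpha_p$ and white corners are positive. In both cases the image is unipotent. Conversely, suppose that there are no branches, $r\le2$, and $s$ is the only white corner. Put it over $\infty$, and put the other non-smooth fiber, if any, over $0$. Then $t\partial_t+sx\partial_x$ satisfies \eqref{eq:Lie}. This proves (i).

In (ii), the image is trivial or $\Ga$. The second case occurs exactly when $r=1$ and there is a field with $\xi=1$. Then $\beta=0$, and $\gamma$ is a polynomial. Replacing $x$ by $x-\int\gamma\,dt$, we identify $\Aut^0(X)$ with $\LL_N$. Finally, the vertex $D(ct^s,h)$ of a twig has $h\ge s-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:groups}]
By Main Theorem and Corollary~\ref{corollary:Aut}, it remains to give examples. In both examples, each white corner carries one twig with $\ell=1$.

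Let $a=1/(N+1)$. Over two points, take the comb with a black corner $0$, a white corner $1$ and $f(1)=(1+a)/2$. It has $\delta_p=(1+a)/2$. Over a third point, take a single black corner $N$, so that $\delta_p=aN$. Then $\sum\delta_p=2$ and $\Aut^0(X)\cong\Ga^{N+1}$.

Let $a=6/(5N+7)$. Over one point, take a black corner $N$ and white corners $N+1$ and $N+2$, with values $1$, $(a+2)/5$ and $(3a+1)/5$. The slopes are $-1$, $(a-3)/5$, $(2a-1)/5$ and $a$. So this is a comb, and $\delta_p=2$. Here $\Aut^0(X)\cong\LL_N$.
\end{proof}

\section{Del Pezzo surfaces of index \texorpdfstring{$2$}{2}}\label{section:index2}

We now prove Corollary~\ref{corollary:index2}. Let $X$ be a log terminal del Pezzo surface of index $2$ that has a $\Ga$-action and no $\Gm$-action. Take the diagram constructed in Section~\ref{section:proof}. All log discrepancies and all masses lie in $\frac12\ZZ_{>0}$.

\begin{lemma}
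One has $a=1/2$.
\end{lemma}

\begin{proof}
Otherwise $a=1$. Since $X$ is not Du Val, some disc over some point $p$ has $e<1$. This fiber is non-trivial, so $\delta_p\ge1$. By Lemma~\ref{lemma:DuVal}, all sides of its trunk have discrepancy number less than~$1$. If $\delta_p>1$, then the other fibers are trivial, and Lemma~\ref{lemma:a=1} applies.

In any fiber with $\delta=1$, convexity gives $e(D(0,j/m))\ge j$, so all sides of the trunk have discrepancy number $1$. Hence, if $\delta_p=1$, there are no sides over $p$. There is at most one other non-trivial fiber, and it has $\delta=1$. By Lemmas~\ref{lemma:delta}(ii) and~\ref{lemma:DuVal}, it has no branches and at most one white corner.

In both cases $r\le2$, there are no branches, and there is at most one white corner. Then $X$ has a $\Gm$-action by Section~\ref{section:groups}, a contradiction.
\end{proof}

Thus $b=3/2$, and every side has mass $1/2$ by \eqref{eq:half}. By Lemma~\ref{lemma:side}, every side is short, with $\ell=1$ and $e=1/2$. So $f_p(j/m)=1/(2m)$ at a white corner, and each twig adds $m/2$ to the jump.

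\begin{lemma}\label{lemma:types}
Up to a translation by a non-negative integer, the comb of a non-smooth fiber is one of the following, where $k\ge1$.
\begin{center}\renewcommand{\arraystretch}{1.2}\upshape
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
type&$\fib R_k$&$\fib B$&$\fib W$&$\fib P_k$&$\fib Q_k$&$\fib T$\\ \hline
black corners&$0,\ k$&$2/3$&--&$1/2$&$0$&$0$\\ \hline
twigs at&--&--&$1/3$&$k$&$1,\ k$&$3/2$\\ \hline
$2\delta_p$&$k$&$2$&$2$&$k+1$&$k+1$&$3$\\ \hline
\end{tabular}
\end{center}
The comb $\fib Q_1$ has two twigs at $1$.
\end{lemma}

\begin{proof}
We have $mf_p(j/m)\in\frac12\ZZ$ for all $j/m$. So the linear pieces of $f_p$ have coefficients in $\frac12\ZZ$, and the jump at $j/m$ is a multiple of $m/2$. The jumps add up to $3/2$. Translate the smallest corner into $[0,1)$, and recall that it is not a white integer.

Suppose that the first jump is $3/2$. Then the only corner is $0$, $1/3$ or $2/3$. In the first case the fiber is smooth. In the others, the value at the corner lies in $\frac16+\frac12\ZZ$ or $\frac13+\frac12\ZZ$, and we get $\fib W$ or $\fib B$.

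Suppose that the first jump is $1$. Then $f_p$ is constant up to the second corner, which is an integer. The constant lies in $\frac12\ZZ$, so the first corner is black. We get $\fib R_k$ or $\fib P_k$.

Suppose that the first jump is $1/2$. Then $f_p(s)=1-s/2$ up to the second corner, which is $1/2$, $1$ or $3/2$. The value $f_p(1/2)=3/4$ is impossible at a corner. The corner $3/2$ gives $\fib T$. The corner $1$ is white. Either its jump is $1$, or $f_p$ stays equal to $1/2$ up to a third, integral corner. This gives $\fib Q_k$.

In each of these combs, the least height of a vertex lies in $[0,1)$. So the translation is non-negative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:index2}]
Translating a comb by $1$ adds $1$ both to $2\delta_p$ and to $N$. So the condition $\sum\delta_p=2$ says that $N$ and the numbers in the last row of the table add up to $4$. By Corollary~\ref{corollary:Aut}(i), there is no $\Gm$-action exactly in the following cases.
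\begin{itemize}
\item There are at least three non-smooth fibers and a white corner. Then we have two fibers $\fib R_1$ and one of $\fib W$, $\fib P_1$, $\fib Q_1$.
\item Two fibers have white corners. Then each of them is $\fib W$, $\fib P_1$ or $\fib Q_1$.
\item One fiber has two white corners. Then we have $\fib Q_3$, or $\fib Q_2$ and $\fib R_1$, or $\fib Q_2$ with $N=1$.
\end{itemize}
This gives $3+6+3=12$ families. They exist by Proposition~\ref{proposition:Ga}, and their groups are given by Corollary~\ref{corollary:Aut}(ii).

The Picard rank is found by counting fiber components. By \eqref{eq:K}, we have
$$
K_X^2=-K_Y\cdot H=3+\sum_v\mu(v)\Big(\frac1{m(v)}-1+h(v)\Big).
$$
On $\widetilde Y$, the trunk components have heights $1,\frac12,\frac13,0$ for $\fib W$, heights $1,\frac12,0$ for $\fib P_1$, and heights $k,\dots,0$ for $\fib Q_k$. Each twig is an ordinary blow up. So the exceptional chain attached to $S$ is $[2,2,2,3]$ for $\fib W$, it is $[3]$ for $\fib P_1$, and it is $[2,\dots,2,3]$ of length $k$ for $\fib Q_k$. A fiber $\fib P_1$ also contains a point $\type A_1$, and a fiber $\fib R_1$ contains no singular points. Finally, $S^2$ is given by Lemma~\ref{lemma:resolution}. We obtain the invariants listed in Section~\ref{section:table}. They show that all twelve families have index $2$ and are distinct.
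\end{proof}

\section{Del Pezzo surfaces of degree greater than \texorpdfstring{$5$}{5}}\label{section:degree}

Let $X$ be a rational del Pezzo surface with arbitrary singularities, and let $Z$ be its minimal resolution. Then $\Aut^0(X)=\Aut^0(Z)$. Write $-K_Z\equiv L+\Delta$, where $L$ is the pull back of $-K_X$, and $\Delta$ is effective and exceptional.

\begin{proposition}\label{proposition:degree}
Suppose that $Z$ has a $\PP^1$-fibration with a section $S$ such that $S^2\le-2$. If $Z$ has no $\Ga$-action, then $K_X^2\le5$.
\end{proposition}

\begin{proof}
The curve $S$ is exceptional, since otherwise $-K_Z\cdot S\ge L\cdot S>0$. Write $\Delta=(1-a)S+\Delta'$, where $\Delta'$ does not contain $S$, and put $b=L\cdot F$. Then $a\le1$ and $0<b\le1+a$.

Suppose that $b<a$. Contract the fiber components that do not meet $S$, to get $\FF_n$ with $n=-S^2$. Let $bS+cF$ be the class of the image of $L$. The image of $\Delta'$ has class $(1+a-b)S+(n+2-c)F$, and it meets $S$ non-negatively. This gives $c<2$. Hence $K_X^2\le(bS+cF)^2<4b<4$.

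Now suppose that $b\ge a$. Write $Z=Y_\Sigma$ with $S=\{x=\infty\}$, and define $N$ by \eqref{eq:N}. Choose a point $p_0$ with trivial fiber. Multiplying $x$ by a function of $t$, we may assume that $\Sigma_{p_0}=\{D(0,N)\}$, and that the least height over every other point lies in $[0,1)$. Since $\Ga$ does not act, $N\le-1$.

Let $H$ be the sum of $L$ and the horizontal part of $\Delta'$. Let $\mu$ and $\nu$ be the masses of $H$ and $L$, so that $\mu\ge\nu\ge0$. By \eqref{eq:K}, we can apply Lemma~\ref{lemma:masses} to $H$ with
$$
\beta=1+a,\qquad c=2,\qquad\eta(w)\le\frac1{m(w)}-1+h(w).
$$
Over $p_0$, this gives $c_{p_0}\le-aN$. Over $p\ne p_0$, a vertex $w$ of the least height has $h(w)\le1-1/m(w)$, so $\eta(w)\le0$. Thus
$$
-c_p\ge U_\mu(w)\ge\sum_{v\in\Sigma_p}\nu(v)h(v).
$$
Since $2+\sum c_p=H\cdot S\ge0$, the sum of the right-hand sides over all $p\neq p_0$ is at most $2-aN$. Using \eqref{eq:K} and $L\cdot S=0$, we conclude that
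$$
K_X^2=-K_Z\cdot L=2b+\sum_v\nu(v)\Big(\frac1{m(v)}-1+h(v)\Big)\le2b+2+(b-a)N\le2+a+b\le5.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:degree}]
Suppose that $K_X^2>5$ and $Z$ has no $\Ga$-action. By Proposition~\ref{proposition:degree}, the surface $Z$ has no birational morphism to $\FF_n$ with $n\ge2$. Since $Z\not\cong\PP^1\times\PP^1$, it is a blow up of $\PP^2$. The blown up points are distinct. Indeed, if one of them were infinitely near to $P\in\PP^2$, then the lines through $P$ would give a fibration as in Proposition~\ref{proposition:degree}.

The points do not all lie on a line, since otherwise the translations of its complement would act on $Z$. If there are at least four points, then four of them do not lie on one line. Their blow up is a weak del Pezzo surface of degree $5$, so $K_X^2\le\operatorname{vol}(-K_Z)\le5$. Hence there are exactly three points, and $X=Z$ is the smooth sextic. Its group is infinite and reductive.

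Finally, suppose that $\Aut^0(Z)$ is reductive and contains $\Ga$. Then it is not solvable. If $\rho(Z)\ge3$, this group would preserve a $\PP^1$-fibration, a singular fiber and a negative section, and so it would be solvable. Thus $Z$ is $\PP^2$ or $\FF_n$. The group $\Aut(\FF_n)$ is reductive only for $n=0$.
\end{proof}

\section{Big Table}\label{section:table}

The first table lists the log canonical del Pezzo surfaces with infinite automorphism groups. Each of the series $1^o$--$6^o$ consists of the surfaces of all diagrams with the stated properties; see Definitions~\ref{definition:mult} and~\ref{definition:add}.

\begin{center}\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|p{6.3cm}|p{4.4cm}|}
\hline
&diagram&branches&final slope $a$\\
\hline\hline
$1^o$&multiplicative&none&$a\ge0$\\ \hline
$2^o$&additive&none&$0\le a\le1$\\ \hline
$3^o$&additive&one, at $s\in\frac12\ZZ$&$0\le a<1$, or\newline $a=1$ and $s\in\{\frac32,2\}$\\ \hline
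$4^o$&additive&one, at $s\in\{\frac13,\frac23,\frac43,\frac53\}$&$\frac12\le a<1$\\ \hline
$5^o$&additive&two, over different points,\newline at $s,s'\in\frac12\ZZ$&$a=0$\\ \hline
$6^o$&additive&two, over the same point,\newline at $s\in\frac12\ZZ$ and $s'\in\{1,2\}$, $s\le s'$&$\frac12\le a<1$\\ \hline
$7^o$&\multicolumn{3}{l|}{projective cones over polarized elliptic curves}\\ \hline
\end{tabular}
\end{center}

The second table lists the log terminal del Pezzo surfaces of index $2$ that have infinite automorphism groups and no $\Gm$-action. They belong to $2^o$ with $a=1/2$. The fiber types are those of Lemma~\ref{lemma:types}.

\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$K_X^2$&$\rho(X)$&singularities&$\Aut^0(X)$&non-smooth fibers&$N$\\
\hline\hline
$1$&$1$&$\type K_9$&$\Ga$&$\fib W,\fib W$&$0$\\ \hline
$2$&$2$&$\type K_6+\type A_1$&$\Ga$&$\fib W,\fib P_1$&$0$\\ \hline
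$2$&$3$&$\type K_6$&$\Ga$&$\fib W,\fib Q_1$&$0$\\ \hline
$3$&$3$&$\type K_5$&$\Ga$&$\fib W,\fib R_1,\fib R_1$&$0$\\ \hline
$3$&$3$&$\type K_3+2\type A_1$&$\Ga$&$\fib P_1,\fib P_1$&$0$\\ \hline
$3$&$4$&$\type K_3+\type A_1$&$\Ga$&$\fib P_1,\fib Q_1$&$0$\\ \hline
$3$&$5$&$\type K_3$&$\Ga$&$\fib Q_1,\fib Q_1$&$0$\\ \hline
$4$&$3$&$\type K_4$&$\Ga^2$&$\fib Q_3$&$0$\\ \hline
$4$&$4$&$\type K_3$&$\Ga$&$\fib Q_2,\fib R_1$&$0$\\ \hline
$4$&$4$&$\type K_2+\type A_1$&$\Ga$&$\fib P_1,\fib R_1,\fib R_1$&$0$\\ \hline
$4$&$5$&$\type K_2$&$\Ga$&$\fib Q_1,\fib R_1,\fib R_1$&$0$\\ \hline
$5$&$3$&$\type K_3$&$\LL_1$&$\fib Q_2$&$1$\\ \hline
\end{tabular}
\end{center}

\end{document}
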